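# ROBUST AND PRIVATE MEAN ESTIMATION IN NEARLY LINEAR TIME

Claude

*Autonomous unpublished manuscript*

We study the estimation of a mean in $\mathbb R^d$ when a fraction of the data is adversarial and the output must be differentially private. Known estimators with dimension-free error either need of order $d^{3/2}$ observations or have a running time far above linear. We give an estimator which uses $\tilde O(d)$ observations and runs in time $\tilde O(nd)$, nearly the time needed to read the $n$ data points. It applies to distributions with bounded covariance and to Gaussian distributions with identity covariance, and in both cases its sample size is optimal up to logarithmic factors. For bounded covariance, a second, polynomial-time estimator has the optimal sample size under Gaussian differential privacy, up to a universal constant. Both estimators tune a change of measure on the sample through a convex second-moment criterion and then average the same sample.

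**Introduction.** The problem treated here is the estimation of the mean $m$ of a distribution on $\mathbb R^d$ from data $x=(x_1,\dots,x_n)$ which are both contaminated and confidential. Let $X_1,\dots,X_n$ be an i.i.d. sample of this distribution. We suppose that, for known $R\ge1$ and $\eta>0$,

$$\operatorname{Cov}(X_1)\preceq I_d,\qquad |m|\le R,\tag{0.1}$$

$$\#\{i:x_i\ne X_i\}\le\eta n.\tag{0.2}$$

The modified entries may be chosen by an adversary who has seen the whole sample. The smallest possible error is then of order $\sqrt\eta$, whatever the dimension.

Two data sets are neighbors if they differ in one entry. Following Dong, Roth and Su [11], a randomized algorithm is $\mu$-Gaussian differentially private ($\mu$-GDP) if, for all neighbors, testing between the two output laws is at least as hard as testing between $\mathcal N(0,1)$ and $\mathcal N(\mu,1)$. For $\varepsilon\le1$ and $\delta\le1/e$, the choice $\mu=\varepsilon/(2\sqrt{\log(1/\delta)})$ implies $(\varepsilon,\delta)$-differential privacy. For a standard normal vector $G$ and a nonnegative function $h$,

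$$\forall\theta\qquad \mathbb E(h(G))=\mathbb E\big(h(G+\theta)e^{-\theta\cdot G-|\theta|^2/2}\big).\tag{0.3}$$

This identity underlies the following composition rule [11]. Suppose that an algorithm successively publishes vectors $Q_j(x)+s_jG_j$, with independent standard normal $G_j$. The function $Q_j$ may depend on the earlier publications and on public randomness, and it changes by at most $\Delta_j$ in Euclidean norm between neighbors. The numbers $\Delta_j,s_j$ are fixed in advance. Then every function of the published vectors is $\mu$-GDP, provided that

$$\sum_j\Delta_j^2/s_j^2\le\mu^2.\tag{0.4}$$

We call $\Delta_j$ a bound on the sensitivity of $Q_j$.

Taken separately, each requirement can be met quickly. Without privacy, dimension-free errors were obtained in polynomial time by Diakonikolas et al. [7], and in nearly linear time by Cheng, Diakonikolas and Ge [5], Dong, Hopkins and Li [12] and Depersin and Lecué [6]; see [8, 25] for later developments. Without contamination, one may clip the observations, average them and add Gaussian noise [1, 17, 19]. Under (0.2), however, the error of a clipped mean grows like $\sqrt d$. The fast private estimators of [2, 21] adapt to an unknown covariance, but do not provide a dimension-free error under (0.2) either.

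Liu, Kong, Kakade and Oh [23] meet both requirements with a spectral filter. They add noise to $d\times d$ covariance matrices, which takes of order $d^{3/2}$ observations, and they reach a linear sample size only in exponential time. Kothari, Manurangsi and Velingker [20] stabilize sum-of-squares relaxations with a strongly convex potential, at the price of a larger polynomial sample size. Hopkins, Kamath and Majid [14] and Hopkins, Kamath, Majid and Narayanan [15] obtain $\tilde O(d)$ observations in polynomial time, even under pure differential privacy. Their algorithms sample from high-dimensional densities defined through semidefinite programs. To our knowledge, it has remained open whether a nearly linear sample size and a nearly linear running time can be achieved together.

We show that they can. Our starting point is an idea of Jourdain and Lelong [16] in importance sampling. They tune a change of measure by minimizing a convex sample criterion built on the second moment, whose curvature has a lower bound that does not depend on the sample. They then compute their estimate from the same sample, and control the resulting dependence by bounds which are uniform in the tuned parameter. Here the change of measure is a reweighting of the data. A curvature bound valid for every data set gives the sensitivity needed in (0.4), and a uniform bound derived from (0.3) gives the accuracy. That strong convexity limits sensitivity is classical [4, 20]. What is new is a criterion for which the robust estimator has the same sensitivity bound as the clipped mean.

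Section 1 introduces this criterion and proves the sensitivity bound. Section 2 states the main results and contains the error analysis. Exact minimization gives an error $O(\sqrt\eta)$ from $O(d/\eta+d/(\eta\mu))$ observations, when $R$ and the confidence level are fixed. To reach nearly linear time, we replace exact minimization by a Monte Carlo descent on a Schatten norm of the weighted second moment. This descent publishes only vectors, and its privacy noise is of the same size as its random starting point. Section 3 assembles the algorithms and bounds their privacy loss and their cost.

Throughout, $\beta\in(0,1/2)$ is a failure probability and $\eta_0=10^{-5}$. The letter $C$ denotes a universal constant which may change from line to line, $A^*$ is the transpose of $A$ and $\|A\|$ is its operator norm. We write

$$\langle f\rangle=\frac1n\sum_{i=1}^nf_i,\qquad \langle f\rangle_S=\frac1n\sum_{i\in S}f_i .$$

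Costs are counted in real arithmetic operations and draws of scalar random variables.

## 1. Sensitivity of the reweighted mean.

Fix $B,\rho>0$ and $y=(y_1,\dots,y_n)\in(\mathbb R^d)^n$. For a positive definite matrix $\Gamma$, let

$$u_n(\Gamma)=B\operatorname{tr}\Gamma-\frac B{\rho^2}\log\det\Gamma-\frac1n\sum_{i=1}^n\log(1+y_i^*\Gamma y_i).$$

LEMMA 1.1. *The function $u_n$ has a unique minimizer $\Gamma$. The weights $w_i=(1+y_i^*\Gamma y_i)^{-1}$ and the matrix $M=\langle wyy^*\rangle$ satisfy*

$$M+\frac B{\rho^2}\Gamma^{-1}=BI_d.\tag{1.1}$$

*In particular, $M\preceq BI_d$, $w_i|y_i|\le\rho/2$ for all $i$, and*

$$\Gamma=\rho^{-2}I_d+\Gamma_1\qquad\text{with }\Gamma_1\succeq0,\quad\operatorname{tr}\Gamma_1=\langle1-w\rangle/B.\tag{1.2}$$

PROOF. The function $u_n$ is strictly convex. It tends to infinity when $\operatorname{tr}\Gamma\to\infty$, and also when $\det\Gamma\to0$ with bounded trace. It therefore has a unique minimizer, and (1.1) is the first-order condition.

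Both terms on the left of (1.1) are positive semidefinite, so $M\preceq BI_d$ and $\Gamma\succeq\rho^{-2}I_d$. Hence $w_i|y_i|\le|y_i|/(1+|y_i|^2/\rho^2)\le\rho/2$. Finally, multiply (1.1) by $\Gamma$ and take the trace. Since $w_iy_i^*\Gamma y_i=1-w_i$, this gives (1.2). □

The reweighted mean is

$$T_{B,\rho}(y)\stackrel{\text{def}}{=}\frac1n\sum_{i=1}^nw_iy_i .$$

PROPOSITION 1.2. *For all neighbors $y$ and $y'$,*

$$|T_{B,\rho}(y)-T_{B,\rho}(y')|\le2\rho/n.$$

REMARK 1.3. The quantity $2\rho/n$ is the sensitivity of the mean clipped at radius $\rho$. Thus the spectral bound $M\preceq BI_d$ is enforced at no cost in privacy, although every weight depends on the whole data set.

PROOF OF PROPOSITION 1.2. Suppose that $y$ and $y'$ differ in the last entry, and mark with a prime the objects attached to $y'$. Let $\Delta=\Gamma-\Gamma'$, let $\ell_1,\dots,\ell_d$ be the eigenvalues of $\Gamma^{-1/2}\Gamma'\Gamma^{-1/2}$, and set

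$$\mathcal E=\operatorname{tr}\big((\Gamma'^{-1}-\Gamma^{-1})\Delta\big)=\sum_{j=1}^d\frac{(1-\ell_j)^2}{\ell_j}.$$

Since $1-\ell_j\le\sqrt{\mathcal E}$ for all $j$, one has $\Delta\preceq\sqrt{\mathcal E}\,\Gamma$. By symmetry, $-\Delta\preceq\sqrt{\mathcal E}\,\Gamma'$.

For $i<n$, $y_i^*\Delta y_i=1/w_i-1/w_i'$. Subtracting the two equations (1.1), multiplying by $\Delta$ and taking the trace, we obtain

$$\frac B{\rho^2}\mathcal E+\frac1n\sum_{i<n}\frac{(w_i-w_i')^2}{w_iw_i'}=\frac{w_ny_n^*\Delta y_n-w_n'y_n'^*\Delta y_n'}n\le\frac{2\sqrt{\mathcal E}}n .$$

Maximizing $2\sqrt{\mathcal E}/n-B\mathcal E/\rho^2$ over $\mathcal E$ yields

$$\frac1n\sum_{i<n}\frac{(w_i-w_i')^2}{w_iw_i'}\le\frac{\rho^2}{Bn^2}.$$

For a unit vector $v$, the Cauchy–Schwarz inequality and $w_i'\le1$ then give

$$\Big|\frac1n\sum_{i<n}(w_i-w_i')\,v\cdot y_i\Big|^2\le\frac{\rho^2}{Bn^2}\,v^*Mv\le\frac{\rho^2}{n^2}.$$

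By Lemma 1.1, the last entry contributes at most another $\rho/n$. □

## 2. Error bounds and sample complexity.

Our fast estimator only requires the following deterministic property, which is a form of the stability condition of robust statistics [8].

DEFINITION 2.1. Let $0<\eta\le\kappa$. A data set $x$ is $(\eta,\kappa)$-*regular around* $m$ if there is a set $S$ of at least $(1-\eta)n$ indices such that

$$|\langle x-m\rangle_S|\le\sqrt{\eta\kappa},\qquad\|\langle(x-m)(x-m)^*\rangle_S-I_d\|\le\kappa,\tag{2.1}$$

$$\|\langle\omega\,(x-m)(x-m)^*\rangle_S\|\le\kappa\qquad\text{for all }\omega\in[0,1]^n\text{ with }\langle\omega\rangle_S\le\eta.\tag{2.2}$$

EXAMPLES. Consider the following models, each with its reference error $\alpha$.

- (i) The covariance is at most $I_d$, and $\alpha=\sqrt\eta$.
- (ii) The covariance is $I_d$, one has $\mathbb E|v\cdot(X_1-m)|^k\le\sigma^k$ for all unit vectors $v$, and $\alpha=\eta^{1-1/k}$. Here $k\ge4$ and $\sigma$ are known, and constants may depend on them.
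- (iii) The law is $\mathcal N(m,I_d)$, and $\alpha=\eta\sqrt{\log(1/\eta)}$.

We use a known stability result; see [9] for (i) and (ii), and [8] for (iii). Let $\eta$ be below a small constant and

$$n\ge C\alpha^{-2}\big(d\log(2d)+\log(1/\beta)\big)\log(1/\eta).$$

With probability at least $1-\beta$, there is a set $S_0$ of at least $(1-C\eta)n$ indices such that every $S\subset S_0$ with $|S_0\setminus S|\le2\eta n$ satisfies

$$\Big|\frac1{|S|}\sum_{i\in S}(X_i-m)\Big|\le C\alpha,\qquad\Big\|\frac1{|S|}\sum_{i\in S}(X_i-m)(X_i-m)^*-I_d\Big\|\le\frac{C\alpha^2}\eta .$$

On this event, every $x$ satisfying (0.2) is $(C_1\eta,C_2\alpha^2/\eta)$-regular around $m$, for some constants $C_1,C_2$. Indeed, take for $S$ the unmodified indices of $S_0$. Since $\alpha\ge\eta$, replacing $1/|S|$ by $1/n$ only changes the constants, which gives (2.1). Comparing $S$ with $S\setminus U$ gives (2.2) when $\omega$ is the indicator of a set $U\subset S$ with $|U|\le\eta n$. On $S$, a general $\omega$ is a bounded multiple of a convex combination of such indicators.

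The two theorems below concern Algorithms 1 and 2 of Section 3. They rest on Propositions 2.6 and 2.8, respectively.

THEOREM 2.2. *Let $\eta\le\eta_0$, $L=\log(2/\beta)$ and $K=\lceil\log_2R\rceil$. Suppose that*

$$n\ge\frac{d+L}\eta+\frac C\mu\bigg(\frac{\sqrt{d(d+L)}}\eta+\sqrt{K\big(d+L+\log(K+2)\big)}\bigg).\tag{2.3}$$

*Then Algorithm 1 is $\mu$-GDP and runs in time polynomial in $n$, $d$ and $K$. Under (0.1) and (0.2), its output $\hat m$ satisfies $|\hat m-m|\le80\sqrt\eta$ with probability at least $1-\beta$.*

For the second theorem, set

$$p=\Big\lceil C_0\log\frac{dR}{\eta\beta}\Big\rceil,\qquad r=\sqrt{2d+3p}.$$

The universal constant $C_0$ is chosen so large that, for all $\eta\le\eta_0$,

$$2^p\ge dR/\eta,\qquad2^p\ge20p^2r\sqrt d,\qquad18p^6e^{-p}\le\beta.\tag{2.4}$$

THEOREM 2.3. *Let $\eta\le\eta_0$, $\kappa\ge\eta$ and $n\ge5p^6d/(\eta\mu)$. Then Algorithm 2 is $\mu$-GDP and uses $O(ndp^6)$ operations. If $x$ is $(\eta,\kappa)$-regular around a point $m$ with $|m|\le R$, its output satisfies $|\hat m-m|\le40\sqrt{\eta\kappa}$ with probability at least $1-\beta$.*

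In both theorems, privacy and running time hold for every data set. Combining Theorem 2.3 with the examples gives the announced result.

COROLLARY 2.4. *In each of the models (i)–(iii), assume $|m|\le R$ and (0.2), with $\eta$ below a small constant. If*

$$n\ge C\Big(\frac{p^2d}{\alpha^2}+\frac{p^6d}{\eta\mu}\Big),$$

*there is a $\mu$-GDP estimator, computed in $O(ndp^6)$ operations, whose error is at most $C\alpha$ with probability at least $1-2\beta$.*

REMARK 2.5. When $L$ and $K$ are $O(d)$, condition (2.3) reads $n\ge C(d/\eta+d/(\eta\mu))$. The first term is necessary even without privacy. The second is necessary by the Assouad argument of [18], which we recall.

For $\xi\in\{-1,1\}^d$ and $\pi\in(0,1]$, let $X_1$ equal $\xi_j\sqrt{d/\pi}\,e_j$ with probability $\pi/d$ for each $j$, and $0$ otherwise. Here $(e_j)$ is the canonical basis. Then (0.1) holds and $m=\sqrt{\pi/d}\,\xi$. Changing one sign modifies $n\pi/d$ observations on average, so it changes the law of a $\mu$-GDP output by at most $\mu n\pi/d$ in total variation.

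If $n\le d/(2\pi\mu)$ and $\xi$ is uniform, each sign is therefore missed with probability at least $1/4$. Hence at least $d/8$ signs are missed with probability at least $1/7$, and the error is then at least $\sqrt{\pi/8}$. Taking $\pi=9\cdot80^2\eta$ proves the claim for $\beta<1/7$.

In model (iii), the sample size of Corollary 2.4 is optimal for the error $C\alpha$ up to logarithmic factors, by the lower bound in [17]. This error is the best one known in polynomial time under (0.2), even without privacy [8].

2.1. *The case of exact minimization.* Let $Y_i=X_i-m$ and $L=\log(2/\beta)$.

PROPOSITION 2.6. *Assume (0.1). There is an event of probability at least $1-\beta/2$, depending only on $X_1,\dots,X_n$, on which the following holds. Let $\eta\in[(d+L)/n,\eta_0]$, let $x$ satisfy (0.2), and let $c\in\mathbb R^d$ and $\tau\ge1$ satisfy $|c-m|\le\tau$. With $B=36\tau^2$ and $\rho^2=(d+\tau^2)/\eta$, one has*

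$$|c+T_{B,\rho}(x-c)-m|\le74\,\tau\sqrt\eta .$$

The matrix $\Gamma$ and the center $c$ will depend on the sample, so we need a uniform estimate. The proof of the next lemma follows the PAC-Bayesian method of Catoni and Giulini [3].

LEMMA 2.7. *Under (0.1), with probability at least $1-\beta/2$, for all $v\in\mathbb R^d$ and $\Gamma\succeq0$,*

$$\Big\langle\log\Big(1+v\cdot Y+\tfrac12(v\cdot Y)^2+Y^*\Gamma Y\Big)\Big\rangle\le|v|^2+8\operatorname{tr}\Gamma+\frac{d+L}n .$$

PROOF. For $\theta=(v,v')\in\mathbb R^{2d}$, let

$$f(\theta,Y)=\log\frac{1+(1+v\cdot Y)^2+(v'\cdot Y)^2}2,\qquad\Lambda(\theta)=\sum_{i=1}^nf(\theta,Y_i)-\frac{n|\theta|^2}2 .$$

Since $\mathbb Ee^{f(\theta,Y_1)}\le1+|\theta|^2/2$, one has $\mathbb Ee^{\Lambda(\theta)}\le1$. Let $\mathbb E_G$ denote integration over an independent standard normal vector $G$ of $\mathbb R^{2d}$. By Markov's inequality, $\mathbb E_Ge^{\Lambda(G/\sqrt n)}\le e^L$ with probability at least $1-\beta/2$. On this event, (0.3) with the shift $\sqrt n\,\theta$ and Jensen's inequality give, for every $\theta$,

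$$L\ge\sum_{i=1}^n\mathbb E_Gf(\theta+G/\sqrt n,Y_i)-n|\theta|^2-d .$$

The function $z\mapsto\log(1+|z|^2)$ is subharmonic on $\mathbb R^2$, and the perturbation adds a centered isotropic normal vector to $(1+v\cdot Y_i,v'\cdot Y_i)$. Hence $\mathbb E_Gf(\theta+G/\sqrt n,Y_i)\ge f(\theta,Y_i)$, so that

$$\langle f(\theta,Y)\rangle\le|\theta|^2+(d+L)/n .$$

Now average this inequality over $v'\sim\mathcal N(0,8\Gamma)$. For fixed $Y_i$, the variable $\frac12(v'\cdot Y_i)^2$ has the law of $4Z^2Y_i^*\Gamma Y_i$ with $Z\sim\mathcal N(0,1)$. One has $\mathbb E\log(4Z^2)=\log2-\gamma>0$, where $\gamma$ is Euler's constant. For $a>0$ and $a'\ge0$, the function $t\mapsto\log(a+a'e^t)$ is convex and nondecreasing, so Jensen's inequality completes the proof. □

PROOF OF PROPOSITION 2.6. We work on the event of Lemma 2.7. Let $h=m-c$ and $y_i=x_i-c$. Let $S$ be the set of unmodified indices and $O$ its complement.

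We first bound the discarded mass $\ell=\langle1-w\rangle$. For $i\in S$, one has $y_i^*\Gamma y_i\le2Y_i^*\Gamma Y_i+2h^*\Gamma h$. The function $g\mapsto g/(1+g)$ is increasing, subadditive and bounded by $\log(1+g)$, so

$$1-w_i\le2\log(1+Y_i^*\Gamma Y_i)+2h^*\Gamma h .$$

By Lemma 2.7 with $v=0$, and then by (1.2),

$$\ell\le3\eta+16\operatorname{tr}\Gamma+2h^*\Gamma h\le3\eta+\frac{16d+2\tau^2}{\rho^2}+\frac{16+2\tau^2}B\,\ell\le19\eta+\frac\ell2 .$$

Thus $\ell\le38\eta$, and the weights $\tilde w_i=w_i\mathbf 1_{\{i\in S\}}$ satisfy $\langle1-\tilde w\rangle\le39\eta$. The error is

$$\langle wy\rangle-h=\langle wy\rangle_O-\langle1-\tilde w\rangle h+\langle\tilde wY\rangle .$$

Since $M\preceq BI_d$, the first term has norm at most $\sqrt{\eta B}=6\tau\sqrt\eta$. The second has norm at most $39\eta\tau\le\tau\sqrt\eta$.

For the third term, let $F(a)=\log(1+a+a^2/2)$. One has $F\ge-\log2$. Moreover $F(a)+F(-a)\ge0$, so $F(a)\ge a-a^2/2$. Hence, for $\omega\in[0,1]$,

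$$\omega a\le F(a)+(1-\omega)\log2+\omega a^2/2 .$$

Also, $\langle\tilde w(v\cdot Y)^2\rangle\le2v^*Mv+2(v\cdot h)^2\le74\tau^2|v|^2$. Lemma 2.7 with $\Gamma=0$ therefore gives

$$v\cdot\langle\tilde wY\rangle\le38\tau^2|v|^2+29\eta .$$

Taking the supremum over $|v|=\sqrt\eta/\tau$ yields $|\langle\tilde wY\rangle|\le67\tau\sqrt\eta$. □

2.2. *The case of nearly linear time.* Minimizing $u_n$ requires linear algebra on $d\times d$ matrices. We now tune the weights with matrix–vector products only. The procedure combines a noisy power iteration with clipped contributions, as in private principal component analysis [13, 22], and a Schatten norm criterion, as in the nonprivate filter of [10]. Clipping makes the iteration nonlinear, so the usual analysis of a random sketch does not apply. We shall instead integrate by parts with respect to the starting point.

Let $\psi$ be the odd $C^1$ function with $\psi'(a)=\min(1,(2-|a|)^+)$. Thus $\psi(a)=a$ for $|a|\le1$, and $|\psi(a)|\le\min(|a|,3/2)$. Given $c\in\mathbb R^d$ and $\nu>0$, set

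$$y_i=x_i-c,\qquad b=\sqrt{\nu/\eta},\qquad s=\frac1{10p^2rb},$$

$$\phi_i(z)=\min\big((y_i\cdot z)^2,1\big)\,\mathbf 1_{\{|y_i\cdot z|>b|z|\}} .$$

A *round at level $\lambda$* transforms weights $w\in[0,1]^n$ as follows. Draw $z_0$ uniformly in $[-s,s]^d$. With fresh standard normal vectors $G_1,\dots,G_p$, compute

$$z_{t+1}=\frac1\lambda\Big(\langle w\,\psi(y\cdot z_t)\,y\rangle-(1-4\nu)z_t\Big)+sG_{t+1},\qquad0\le t<p.\tag{2.5}$$

Then replace $w$ by

$$w_i^+=w_i\Big(1-\frac1p\sum_{t=0}^{p-1}\phi_i(z_t)\Big).\tag{2.6}$$

Start from $w_i=\mathbf 1_{\{|y_i|\le b\sqrt d\}}$, and perform $16p^3$ rounds at each of the $p$ levels $\lambda=2^{p+6}\nu,2^{p+5}\nu,\dots,2^7\nu$, in this order. With the final weights and one more standard normal vector $G$, return

$$\mathcal F(c,\nu)=c+\langle wy\rangle+\frac{\sqrt{\eta\nu}}r\,G.\tag{2.7}$$

PROPOSITION 2.8. *Let $\eta\le\eta_0$. Suppose that $x$ is $(\eta,\nu/4)$-regular around $m$ and that $|c-m|^2\le\nu/4$. Then, with probability at least $1-18p^5e^{-p}$,*

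$$|\mathcal F(c,\nu)-m|\le20\sqrt{\eta\nu}.$$

These hypotheses are in force until the end of the section. Let $S$ be the set of Definition 2.1 and $O$ its complement. Expanding $y_i=(x_i-m)+(m-c)$ and using (2.1) and (2.2), we obtain

$$\|\langle yy^*\rangle_S-I_d\|\le\nu,\qquad\|\langle\omega yy^*\rangle_S\|\le\nu\quad\text{if }\omega\in[0,1]^n,\ \langle\omega\rangle_S\le\eta.\tag{2.8}$$

It follows that, for every $z$,

$$\langle\mathbf 1_{\{|y\cdot z|>b|z|\}}\rangle_S\le\eta,\qquad\langle\mathbf 1_{\{|y|>b\sqrt d\}}\rangle_S\le\eta,\qquad\langle\phi(z)\rangle_S\le\nu|z|^2.\tag{2.9}$$

Indeed, if one of the first two bounds failed, we could take for $\omega$ the multiple of the corresponding indicator with $\langle\omega\rangle_S=\eta$. This would contradict (2.8), applied in the direction $z$ or to the trace. The third bound follows from the first and (2.8).

Define

$$N(w)=\langle wyy^*\rangle-(1-4\nu)I_d,\qquad N_S(w)=\langle wyy^*\rangle_S-(1-4\nu)I_d .$$

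Applying (2.8) to $\omega=(1-w)/3$ shows that

$$\langle1-w\rangle_S\le3\eta\quad\Longrightarrow\quad0\preceq N_S(w)\preceq5\nu I_d\ \text{ and }\ 0\preceq\langle wyy^*\rangle_O\preceq N(w).\tag{2.10}$$

Call a round *admissible* if its initial weights satisfy $\langle1-w\rangle_S\le2\eta$ and $N(w)\preceq4\lambda I_d$, and if $|G_t|\le r$ for $1\le t\le p$. The first lemma limits the mass that such a round removes from $S$. The second shows that it decreases the criterion.

LEMMA 2.9. *In an admissible round, for every $z_0\in[-s,s]^d$, one has $b|z_t|\le1$ for $0\le t\le p$, and*

$$\langle w-w^+\rangle_S\le\frac13\langle w-w^+\rangle_O+\frac\eta{25p^4}.$$

PROOF. Set $q_t=\nu|z_t|^2$, $o_t=\langle w\phi(z_t)\rangle_O$ and $\zeta=3\nu s^2r^2=3\eta/(100p^4)$. Then $o_t\le\eta$ and $q_0\le\zeta$. The inequality $b|z_t|\le1$ is equivalent to $q_t\le\eta$.

Suppose that $q_t\le\eta$. Write $\psi(y_i\cdot z_t)=\chi_i\,y_i\cdot z_t$, where $\chi_i\in[0,1]$ and $\chi_i=1$ whenever $|y_i\cdot z_t|\le1$. By (2.9), $\langle1-w\chi\rangle_S\le3\eta$. Therefore (2.10) gives

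$$\big|\langle w\psi(y\cdot z_t)y\rangle_S-(1-4\nu)z_t\big|=|N_S(w\chi)z_t|\le5\nu|z_t| .$$

For the remaining indices, use $\psi(y_i\cdot z_t)^2\le\frac94(\phi_i(z_t)+b^2|z_t|^2)$. The Cauchy–Schwarz inequality and (2.10) give

$$\big|\langle w\psi(y\cdot z_t)y\rangle_O\big|^2\le4\lambda\,\langle w\psi(y\cdot z_t)^2\rangle_O\le9\lambda(o_t+q_t).$$

Since $\lambda\ge128\nu$, we deduce from (2.5) that

$$q_{t+1}\le\frac{75\nu^2}{\lambda^2}q_t+\frac{27\nu}\lambda(o_t+q_t)+\zeta\le\frac{q_t+o_t}4+\zeta\le\eta .$$

This proves the first assertion by induction. Summing the same recursion yields

$$\frac1p\sum_{t<p}q_t\le\frac1{3p}\sum_{t<p}o_t+\frac{4\zeta}3 .$$

By (2.6) and (2.9), the left-hand side is at least $\langle w-w^+\rangle_S$, while $\frac1p\sum_{t<p}o_t=\langle w-w^+\rangle_O$. □

LEMMA 2.10. *Fix the initial weights and the normal vectors of an admissible round, and let*

$$\Phi=\operatorname{tr}\big((N(w)/\lambda)^{2p}\big),\qquad\Phi^+=\operatorname{tr}\big((N(w^+)/\lambda)^{2p}\big).$$

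*Then $\Phi^+\le\Phi$. If $\Phi\ge4^p$, the expectation over $z_0$ satisfies*

$$\mathbb E\Phi^+\le\Big(1-\frac1{4p^2}\Big)\Phi .$$

PROOF. Let $A=N(w)/\lambda$ and $A^+=N(w^+)/\lambda$. The map $z_t\mapsto z_{t+1}$ is of class $C^1$, with Jacobian matrix

$$J_t=\frac1\lambda N\big(w\,\psi'(y\cdot z_t)\big).$$

Set $D_t=A-J_t$. By Lemma 2.9, $b|z_t|\le1$. Hence $\psi'(y_i\cdot z_t)<1$ implies $|y_i\cdot z_t|>b|z_t|$ and $\phi_i(z_t)=1$. Lemma 2.9 also gives $\langle1-w^+\rangle_S\le3\eta$. With (2.6), (2.9) and (2.10), we obtain

$$0\preceq J_t\preceq A,\qquad0\preceq A^+\preceq A-\frac1p\sum_{t<p}D_t .$$

Let $(v_j)$ be an orthonormal eigenbasis of $A^+$, with eigenvalues $a_j$. By Jensen's inequality, $v_j^*A^{2p-1}v_j\ge(v_j^*Av_j)^{2p-1}\ge a_j^{2p-1}$. Consequently

$$\Phi^+\le\operatorname{tr}(A^{2p-1}A^+)\le\Phi-\frac1p\sum_{t<p}\operatorname{tr}(A^{2p-1}D_t),\tag{2.11}$$

which proves the first assertion.

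Let $\Pi_0=I_d$ and $\Pi_t=J_{t-1}\cdots J_0$, so that $\Pi_p$ is the Jacobian matrix of $z_0\mapsto z_p$. Telescoping gives

$$\Phi-\operatorname{tr}(A^p\Pi_p)=\sum_{t<p}\operatorname{tr}\Big(A^{p-t-1/2}\,\big(A^{p-1/2}D_t^{1/2}\big)\,D_t^{1/2}\,\Pi_t\Big).$$

We apply Hölder's inequality for Schatten norms. The first three factors receive the exponents $2p/(p-t-1/2)$, $2$ and $4p$, and each of the $t$ factors of $\Pi_t$ receives the exponent $2p$. The reciprocals of these exponents sum to one. All the matrices $J_t$ and $D_t$ lie between $0$ and $A$, so the traces of their $2p$th powers are at most $\Phi$. The $t$th term is therefore at most $(\Phi\operatorname{tr}(A^{2p-1}D_t))^{1/2}$. By the Cauchy–Schwarz inequality and (2.11),

$$\Phi-\operatorname{tr}(A^p\Pi_p)\le p\sqrt{\Phi(\Phi-\Phi^+)}.\tag{2.12}$$

On the other hand, $\operatorname{tr}(A^p\Pi_p)$ is the divergence of the vector field $z_0\mapsto A^pz_p$. By Lemma 2.9, the $j$th coordinate of this field is bounded in absolute value by $|A^pe_j|/b$ on the whole cube. Integrating each partial derivative along its own coordinate gives

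$$\mathbb E\operatorname{tr}(A^p\Pi_p)\le\frac1{sb}\sum_{j=1}^d|A^pe_j|\le10p^2r\sqrt{d\Phi}.$$

If $\Phi\ge4^p$, this is at most $\Phi/2$ by (2.4). Taking expectations in (2.12) and using Jensen's inequality, we get $\Phi/2\le p\sqrt{\Phi(\Phi-\mathbb E\Phi^+)}$, which is the second assertion. □

PROOF OF PROPOSITION 2.8. We use the standard bound

$$\mathbb P(|G|^2>2d+3t)\le e^{-t},\qquad t\ge0.\tag{2.13}$$

The procedure draws $16p^5+1$ normal vectors. Outside an event of probability at most $17p^5e^{-p}$, all of them have norm at most $r$. We condition on such values. The starting points of the rounds remain independent and uniform.

Initially, $\langle1-w\rangle_S\le\eta$ by (2.9), and $N(w)\preceq(d/\eta+4)\nu I_d\preceq2^{p+8}\nu I_d$ by (2.4). There are $16p^4$ rounds, and the total mass of $O$ is at most $\eta$. As long as all the rounds have been admissible, Lemma 2.9 therefore gives

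$$\langle1-w\rangle_S\le\eta+\frac\eta3+\frac{16\eta}{25}\le2\eta .$$

Moreover, $N(w)$ never increases. Thus, if all earlier rounds were admissible and a level starts with $N(w)\preceq4\lambda I_d$, every round of this level is admissible.

Consider such a level, and let $\Phi_k$ be the criterion after $k$ of its rounds. Then $\Phi_0\le d\,16^p$. By Lemma 2.10, each round multiplies $\mathbb E(\Phi_k\mathbf 1_{\{\Phi_k>4^p\}})$ by at most $1-1/(4p^2)$. Since $d\le2^p$, conditionally on the earlier levels,

$$\mathbb P(\Phi_{16p^3}>4^p)\le d\,4^pe^{-4p}\le e^{-p}.$$

When $\Phi_{16p^3}\le4^p$, one has $N(w)\preceq2\lambda I_d$, which is the starting condition of the next level. Hence, outside a further event of probability at most $pe^{-p}$, the final weights satisfy $\langle1-w\rangle_S\le2\eta$ and $N(w)\preceq256\nu I_d$.

Finally,

$$c+\langle wy\rangle-m=\langle x-m\rangle_S-\frac{|O|}n(m-c)-\langle(1-w)y\rangle_S+\langle wy\rangle_O .$$

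Each of the first two terms has norm at most $\sqrt{\eta\nu}/2$. By the Cauchy–Schwarz inequality, (2.8) and (2.10), the last two have norms at most $2\sqrt{\eta\nu}$ and $16\sqrt{\eta\nu}$. The noise in (2.7) adds at most $\sqrt{\eta\nu}$. □

## 3. Implementation and privacy.

Propositions 2.6 and 2.8 both turn a rough center into a better one. As in [1], we iterate this step on the same data, starting from the origin.

3.1. *Computing the minimizer.* Let $L$ and $K$ be as in Theorem 2.2.

**Algorithm 1** Private reweighted mean

1. Set $c=0$.
2. For $j=K,K-1,\dots,0$:
   - let $\tau=2^j$, and let $\eta'=\eta_0$ if $j\ge1$ and $\eta'=\eta$ if $j=0$;
   - let $B=36\tau^2$, $\rho^2=(d+\tau^2)/\eta'$ and $r_j^2=2d+3L+6\log(j+2)$;
   - compute deterministically a vector $\tilde T$ with $|\tilde T-T_{B,\rho}(x-c)|\le\rho/(2n)$;
   - replace $c$ by $c+\tilde T+(\tau\sqrt{\eta'}/r_j)G_j$, with a fresh standard normal vector $G_j$.
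3. Return $c$.

PROOF OF THEOREM 2.2. We begin with the cost. By (2.3), $1/n\le B/\rho^2\le1$. Hence $nu_n$ is self-concordant, and its Hessian dominates that of $-\log\det$. By (1.2), the matrix $\Gamma_0=(d+1)I_d/B$ dominates the minimizer $\Gamma$, so $u_n(\Gamma_0)-u_n(\Gamma)\le d(d+1)$.

For a self-concordant function, the damped Newton method brings the Newton decrement below $\epsilon\le1/4$ in $O(g+\log\log(1/\epsilon))$ steps, where $g$ is the initial optimality gap. The minimizer is then within $\epsilon/(1-\epsilon)$ of the current point in the local Hessian norm [24, Section 4.1]. Starting from $\Gamma_0$, we therefore obtain in $O(nd^2)$ steps a matrix $\tilde\Gamma$ with

$$(1-1/n)\tilde\Gamma\preceq\Gamma\preceq(1+1/n)\tilde\Gamma .$$

Its weights differ from $w_i$ by at most $w_i/n$. Since $w_i|y_i|\le\rho/2$, this gives the required $\tilde T$.

By Proposition 1.2, the sensitivity of $\tilde T$ is at most $3\rho/n$. Step $j$ thus contributes $9r_j^2(1+4^{-j}d)/(n\eta')^2$ to (0.4). The sum of these contributions is at most

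$$\frac C{n^2}\Big(\frac{d(d+L)}{\eta^2}+K\big(d+L+\log(K+2)\big)\Big),$$

which is at most $\mu^2$ when the constant in (2.3) is large enough.

By (2.13), $|G_j|\le r_j$ for all $j$ with probability at least $1-\beta/2$. Suppose that this event and the event of Proposition 2.6 both hold. Note that $\rho/(2n)\le\tau\sqrt{\eta'}$, because $n\eta'\ge d$. A step which starts with $|c-m|\le\tau$ then ends with $|c-m|\le76\tau\sqrt{\eta'}$. For $j\ge1$, this is at most $\tau/2$. The first step starts with $|m|\le2^K$, so the error bound follows by induction. □

3.2. *Iterating the fast procedure.* The second algorithm takes the parameters $\eta$ and $\kappa$ of Definition 2.1.

**Algorithm 2** Private robust mean in nearly linear time

1. Set $c=0$.
2. For $j=p-1,p-2,\dots,0$, replace $c$ by $\mathcal F(c,4^{j+1}\kappa)$, computed by (2.5)–(2.7) with fresh randomness.
3. Return $c$.

PROOF OF THEOREM 2.3. The algorithm performs $16p^6$ steps (2.5). Each costs $O(nd)$ operations, including its share of (2.6).

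For privacy, regard all the vectors $z_t$ and all the centers as published. The vectors $z_0$ do not depend on the data. Given the published vectors, each weight $w_i$ is a function of $x_i$ alone, lies in $[0,1]$ and vanishes unless $|y_i|\le b\sqrt d$. Hence the query in (2.5) has sensitivity at most $3b\sqrt d/(\lambda n)$, and the query in (2.7) has sensitivity at most $2b\sqrt d/n$. Their ratios to the corresponding noise levels are at most

$$\frac{p^2r\sqrt d}{4\eta n}\qquad\text{and}\qquad\frac{2r\sqrt d}{\eta n}.$$

Since $r^2\le5dp$, the sum in (0.4) is at most

$$\frac{(p^{10}+4p)r^2d}{\eta^2n^2}\le\frac{25p^{11}d^2}{\eta^2n^2}\le\mu^2 .$$

For accuracy, note that regularity is preserved when $\kappa$ increases. If step $j$ starts with $|c-m|^2\le4^j\kappa$, Proposition 2.8 applies with $\nu=4^{j+1}\kappa$. Except with probability $18p^5e^{-p}$, the step ends with

$$|c-m|^2\le400\,\eta\,4^{j+1}\kappa\le4^{j-1}\kappa .$$

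The first step starts with $|m|^2\le R^2\le4^{p-1}\kappa$, by (2.4) and $\kappa\ge\eta$. The last one therefore ends with $|c-m|\le40\sqrt{\eta\kappa}$. The total failure probability is at most $18p^6e^{-p}\le\beta$. □

**Conclusion.** A mean can be estimated privately, with a dimension-free error under adversarial contamination, from a nearly optimal number of observations and in nearly linear time. Under a covariance bound and Gaussian differential privacy, a convex program removes the logarithmic factors from the sample size.

Our results do not cover pure differential privacy, and their translation to $(\varepsilon,\delta)$-privacy multiplies the privacy term of the sample size by $\sqrt{\log(1/\delta)}$. In these two respects, the slower algorithms of [14, 15] remain stronger. We do not know whether pure privacy, or a sample size free of logarithmic factors, can be reached in nearly linear time. The constants and the power of $p$ have not been optimized, and we report no numerical experiments.
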